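\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}

\begin{document}

\title[Averages along almost every polynomial]{Averages along Almost Every Polynomial: Sharp $\ell^p$ Improving and Sparse Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a real polynomial of degree $d\geq 3$, and set
\[
A_Nf(x):=\frac1N\sum_{n=1}^N f(x+\lfloor P(n)\rfloor).
\]
For almost every $P$ we prove the scale free estimate
\[
N^{-d/p'}\|A_Nf\|_{\ell^{p'}}\lesssim N^{-d/p}\|f\|_{\ell^p},\qquad 2-\tfrac1d\leq p\leq 2 .
\]
The range is best possible, and includes the endpoint. Only $O(\sqrt d)$ coefficients have to be generic; the others are arbitrary. We also obtain the sparse bounds for $\sup_N|A_Nf|$, sharp up to the boundary, and the full Stein--Wainger range for the associated fractional integrals. The proof uses no form of the Bombieri--Lang conjecture. Its main step is a count of approximate solutions to Vinogradov's system, when all the equations are given the same tolerance.
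\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Averaging over a sphere raises the integrability of a function, as Littman \cite{Li} and Strichartz \cite{St} showed. Han, Lacey and Yang \cite{HLY} found the same phenomenon for averages over the square integers, in the range $p>3/2$. They asked what happens for a polynomial of degree $d$, and observed that $2-1/d$ would be the optimal exponent. We prove that this is the correct exponent, in every degree $d\geq3$, for almost every real polynomial.

Let $P(t)=a_0+a_1t+\cdots+a_dt^d$ with $a_d\neq0$. Put $b_n:=\lfloor P(n)\rfloor$ and
\[
A_Nf(x):=\frac1N\sum_{n=1}^Nf(x+b_n),\qquad x\in\Z .
\]
Throughout,
\begin{equation}\label{e:k}
d\geq3,\qquad h:=\lceil 2\sqrt d\,\rceil,\qquad k:=\min\{d,2h\}.
\end{equation}
We say that a statement holds \emph{for almost every $P$} if, for each choice of $a_0,\dots,a_{d-k}$, it holds for Lebesgue almost every $(a_{d-k+1},\dots,a_d)\in\R^k$. Implied constants may depend on $P$ and on the exponents.

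The first theorem determines the order of all the improving norms of $A_N$.

\begin{thm}\label{t:improving}
For almost every $P$, all $1\leq p,q\leq\infty$ with $1/p+1/q\geq1$, and all $N\geq1$,
\begin{equation}\label{e:main}
\|A_N\|_{\ell^p\to\ell^{q'}}\simeq N^{-\min\{d(1/p+1/q-1),\ 1/p,\ 1/q\}} .
\end{equation}
In particular, the scale free inequality
\[
N^{-d/p'}\|A_Nf\|_{\ell^{p'}}\lesssim N^{-d/p}\|f\|_{\ell^p}
\]
holds for $2-1/d\leq p\leq2$, and fails for $1\leq p<2-1/d$.
\end{thm}

Next, let $Af:=\sup_N|A_Nf|$. Bourgain \cite{B89} proved that this operator is bounded on $\ell^p$, $p>1$, for every real polynomial. For an interval $I\subset\Z$ write $\langle f\rangle_{I,p}:=(|I|^{-1}\sum_I|f|^p)^{1/p}$. A collection $\mathcal I$ of intervals is \emph{sparse} if its members contain pairwise disjoint sets $E_I$ with $|E_I|>|I|/4$. The associated form is
\[
\Lambda_{\mathcal I,p,q}(f,g):=\sum_{I\in\mathcal I}|I|\,\langle f\rangle_{I,p}\langle g\rangle_{I,q}.
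\]

\begin{thm}\label{t:sparse}
Let $\mathbf Z_d$ be the closed triangle with vertices $(0,1)$, $(1,0)$ and $(\frac d{2d-1},\frac d{2d-1})$. For almost every $P$, all $(1/p,1/q)$ in the interior of $\mathbf Z_d$, and all finitely supported $f,g\geq0$,
\[
(Af,g)\lesssim\sup_{\mathcal I\ \mathrm{sparse}}\Lambda_{\mathcal I,p,q}(f,g).
\]
The inequality fails at every point outside $\mathbf Z_d$ with $1/p+1/q>1$.
\end{thm}

\bigskip
Earlier work concerns integer polynomials. Han, Kova\v c, Lacey, Madrid and Yang \cite{HKLMY} used Vinogradov's mean value theorem \cite{BDG,W} to obtain the scale free inequality for $p>2-2/(d^2+d+1)$. Thus $2-p$ is of order $d^{-2}$ there, against the optimal $d^{-1}$. Dendrinos, Hughes and Vitturi \cite{DHV} proved estimates on the other side of the critical exponent. The problem is closely tied to a conjecture on discrete fractional integrals, which comes from Stein and Wainger \cite{SW} and was formulated by Pierce \cite{P}.

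Very recently, Huang and Yu obtained \eqref{e:main} for the monomials: for $n^3$ in \cite{HY3}, and for $n^d$, $d\geq4$, in \cite{HY}. The second paper rests on a bound of Davidson and Wooley for integer points on diagonal hypersurfaces. As explained in \cite{HY}, that bound is deduced from the weak Bombieri--Lang conjecture, for which the authors rely on another recent preprint. With real coefficients the equations become inequalities, and that bound does not apply.

To our knowledge, Theorem~\ref{t:improving} is the first result giving the full range in a degree $d\geq4$ independently of Bombieri--Lang, and the first giving it for polynomials with irrational coefficients. It is a metric theorem, however. Integer polynomials form a null set, and we prove nothing new about them.

\bigskip
The proof uses a High Low decomposition, as in \cite{HLY}. For a generic polynomial the only major arc is the one at the origin, so the Low Pass term is an ordinary average and the work is in the High Pass term. Split that term into frequency bands $|\xi|\simeq1/R$. After averaging over the coefficients, a moment of the Weyl sum on one band counts solutions of Vinogradov's system in which every equation is allowed the same error $R$. This tolerance does not respect the scaling of the system, and the loss from simply summing over the errors is too large.

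We bound the count directly, for all $R$, in \eqref{e:V1} below. Separated variables are located one at a time, by testing against a polynomial with prescribed sign changes. The broad--narrow argument of Bourgain and Guth \cite{BG} reduces matters to separated variables. At the highest frequencies, this count is combined with Vinogradov's theorem and a positivity argument, with weights chosen so that $R$ cancels.

Averaging over coefficients is a familiar device in Diophantine problems; see for instance \cite{BD}. Diagonal behavior for nondegenerate curves, at the isotropic scale, is proved in \cite{GGPRY}. The positivity argument is a variant of the counting of differences used by Oberlin \cite{O}.

\bigskip
The High Low decomposition is stated in \S\ref{s:prelim}, where Theorem~\ref{t:improving} is deduced from it. It is proved in \S\ref{s:highlow}, apart from the counting estimates, which occupy \S\ref{s:count}. Theorem~\ref{t:sparse} is proved in \S\ref{s:sparse}, and \S\ref{s:comp} has some consequences.

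\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
Write $e(t):=e^{2\pi it}$, and
\[
\widehat\psi(\xi):=\int_\R\psi(t)e(-t\xi)\,dt,\qquad \widehat f(\xi):=\sum_{x\in\Z}f(x)e(-x\xi),\qquad (f,g):=\sum_{x\in\Z}f(x)g(x).
\]
An estimate containing $\varepsilon$ is asserted for all $\varepsilon>0$, with a constant depending on $\varepsilon$. Except in the symbol $A_N$, the letter $N$ denotes a power of two. Set
\[
T_Nf(x):=\sum_{N\leq n<2N}f(x+b_n),\qquad S_N(\xi):=\sum_{N\leq n<2N}e(\xi P(n)).
\]
Finitely many values of $N$ are harmless. So we take $N$ large enough that
\begin{equation}\label{e:der}
|P^{(j)}(t)|\simeq N^{d-j},\qquad N\leq t\leq2N,\quad 0\leq j\leq d,
\end{equation}
and that the $b_n$, $N\leq n<2N$, are distinct. Put $\omega_R(t):=R^{-1}(1+|t|/R)^{-2}$.

The sets $E,F\subset\Z$ are always finite and nonempty, and
\[
M:=(|E||F|)^{1/2},\qquad \theta:=\frac1{2d-1},\qquad B(M):=N\Bigl(\frac M{N^d}\Bigr)^{\theta}=N^{1/2}\Bigl(\frac M{N^{1/2}}\Bigr)^{\theta}.
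\]
In this notation the endpoint estimate, tested on sets, reads $(T_N\chi_E,\chi_F)\lesssim MB(M)$.

We use one deep result. It is the standard discrete consequence of $\ell^2$ decoupling for nondegenerate curves, due to Bourgain, Demeter and Guth \cite{BDG}; see also \cite{GLYZ}. For the moment curve it contains Vinogradov's mean value theorem.

\begin{thm}\label{t:BDG}
Let $\Gamma:[1,2]\to\R^r$ be smooth, with $\det(\Gamma',\dots,\Gamma^{(r)})$ nowhere zero. Let $1\leq s\leq r(r+1)/2$. The number of integer solutions of
\[
\Bigl|\sum_{i=1}^s\bigl(\Gamma(n_i/N)-\Gamma(m_i/N)\bigr)\Bigr|\leq N^{-r},\qquad N\leq m_i,n_i<2N,
\]
is $O(N^{s+\varepsilon})$.
\end{thm}

Here and below, the norm of a vector is the maximum norm.

\subsection{The Core Estimates}
Both main theorems follow from this lemma.

\begin{lemma}\label{l:core}
For almost every $P$ there are $\delta>0$ and convolution operators $L_N$, $H_N$ such that $T_Nf\leq L_Nf+H_Nf$ for all $f\geq0$, and
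\begin{equation}\label{e:low}
|L_Nf|\lesssim N\,\omega_{N^d}*|f|.
\end{equation}
For $|f|\leq\chi_E$ and $|g|\leq\chi_F$,
\begin{equation}\label{e:high}
|(H_Nf,g)|\lesssim M\min\bigl\{M,\ N,\ N^{1/2}\log N+N^{-\delta}B(M)\bigr\}.
\end{equation}
Moreover,
\begin{equation}\label{e:small}
(T_N\chi_E,\chi_F)\lesssim N^{1/2}M\qquad\text{if } M\leq N^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:improving}]
Let $W(M)$ be the supremum of $(T_N\chi_E,\chi_F)/(MB(M))$ over sets with $|E||F|=M^2$. Trivially $(T_N\chi_E,\chi_F)\leq M\min\{M,N\}$. Together with Lemma~\ref{l:core}, this gives
\[
W(M)\lesssim
\begin{cases}
\min\{(M/N^{1/2})^{1-\theta},\,(M/N^{1/2})^{-\theta}\}, & M\leq N^{3/4},\\
(M/N^d)^{1-\theta}+N^{-\theta/4}\log N+N^{-\delta}, & N^{3/4}<M\leq N^d,\\
(M/N^d)^{-\theta}, & M>N^d.
\end{cases}
\]
Hence $\sum_{l\geq0}W(2^{l/2})\lesssim1$, uniformly in $N$.

We pass from sets to functions as in \cite[\S5]{HY}. Let $p=2-1/d$, so that $2/p=1+\theta$. Given $f\geq0$, list its values in decreasing order, and let $E_i$ be the set of points of ranks $2^i,\dots,2^{i+1}-1$. Then $f\leq\sum_iu_i2^{-i/p}\chi_{E_i}$ with $\|u\|_{\ell^p}\lesssim\|f\|_{\ell^p}$. Treat $g\geq0$ in the same way, with coefficients $u'_j$. Then
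\[
(T_Nf,g)\leq N^{1-d\theta}\sum_{l\geq0}W(2^{l/2})\sum_{i+j=l}u_iu'_j
\lesssim N^{1-d\theta}\|u\|_{\ell^2}\|u'\|_{\ell^2}
\lesssim N^{1-d\theta}\|f\|_{\ell^p}\|g\|_{\ell^p}.
\]
Since $d\theta<1$, summing over dyadic blocks gives $\|A_N\|_{\ell^p\to\ell^{p'}}\lesssim N^{-d\theta}$. This is the upper bound in \eqref{e:main} at $(1/p,1/q)=(d\theta,d\theta)$.

At $(1,0)$, $(0,1)$ and $(1,1)$ the upper bound is trivial. The point $(d\theta,d\theta)$ divides the triangle with these vertices into three triangles, and the exponent in \eqref{e:main} is affine on each. The Riesz--Thorin theorem gives the upper bound everywhere.

For the lower bounds, test $A_N$ on the indicators of $[-CN^d,CN^d]$, of $\{b_1,\dots,b_N\}$, and of $\{0\}$. These give the three terms of the minimum, in order.
\end{proof}

\section{Proof of Lemma \ref{l:core}}\label{s:highlow}

\subsection{The Initial Decomposition}
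For a Schwartz function $\psi$ on $\R$ define
\[
T_N[\psi]f(x):=\sum_{N\leq n<2N}\ \sum_{y\in\Z}\psi(y-x-P(n))f(y).
\]
Fix an even Schwartz function $\phi\geq\chi_{[-1,1]}$ with $\widehat\phi$ supported in $[-\frac12,\frac12]$. Then $T_Nf\leq T_N[\phi]f$ for $f\geq0$.

Let $\eta$ be smooth and even, with $\chi_{[-1/2,1/2]}\leq\eta\leq\chi_{[-1,1]}$. For $R=1,2,4,\dots$ define
\[
\widehat{\phi_R}(\xi):=\widehat\phi(\xi)\eta(R\xi),\qquad \psi_R:=\phi_R-\phi_{2R}.
\]
Then $\phi_1=\phi$ and $|\phi_R|+|\psi_R|\lesssim\omega_R$. The function $\widehat{\psi_R}$ is supported in the intersection of $[-\frac12,\frac12]$ with
\[
\Omega_R:=\{\xi:\ 1/(4R)\leq|\xi|\leq1/R\}.
\]
We have $T_N[\phi]=L_N+H_N$, where
\[
L_N:=T_N[\phi_{N^{d-1}}],\qquad H_N:=\sum_{\substack{1\leq R<N^{d-1}\\ R\text{ dyadic}}}T_N[\psi_R].
\]

By \eqref{e:der}, the points $P(n)$ have size $O(N^d)$ and are separated by $\gtrsim N^{d-1}$. Therefore $\sum_n\omega_{N^{d-1}}(t-P(n))\lesssim N\omega_{N^d}(t)$, which is \eqref{e:low}. The kernel of $H_N=T_N[\phi]-L_N$ has $\ell^\infty$ norm $O(1)$ and $\ell^1$ norm $O(N)$. This proves the first two bounds in \eqref{e:high}. It remains to prove the third, and \eqref{e:small}.

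\subsection{Averaging over the Coefficients}
For integer vectors $\mm,\nn\in[N,2N)^s$, let
\[
v(\mm,\nn):=\Bigl(\sum_{i=1}^s(n_i^j-m_i^j)\Bigr)_{d-k<j\leq d}\in\Z^k .
\]
Let $V_s(R)$ be the number of pairs with $|v(\mm,\nn)|\leq R$. Let $V_2^*(R)$ count those pairs, for $s=2$, in which $\nn$ is not a permutation of $\mm$. Put $D:=d(d+1)/2$. The next lemma does not involve $P$, and is proved in \S\ref{s:count}.

\begin{lemma}\label{l:count}
For integers $R\geq1$,
\begin{align}
V_s(R)&\lesssim N^\varepsilon(N^s+RN^{2s-d}) &&\text{if } 1\leq s\leq k,\label{e:V1}\\
V_D(R)&\lesssim R^dN^{D+\varepsilon} &&\text{if } k=d,\label{e:V2}\\
V_{2d}(R)&\lesssim N^{2d+\varepsilon} &&\text{if } k<d\text{ and }R\leq N^{d-k}.\label{e:V3}
\end{align}
For all real $R>0$,
\begin{equation}\label{e:V4}
V_2^*(R)\lesssim RN^{4-d}\log N.
\end{equation}
\end{lemma}

Let $Y(R)$ be the number of pairs $\mm,\nn\in[N,2N)^2$, not permutations of each other, with
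\begin{equation}\label{e:Y}
|P(n_1)+P(n_2)-P(m_1)-P(m_2)|\leq3R.
\end{equation}
The following is the only place where $P$ has to be generic.

\begin{lemma}\label{l:generic}
For almost every $P$ and every integer $s\geq1$, we have, uniformly in $N$ and in dyadic $1\leq R\leq N^{d-1}$,
\[
\int_{\Omega_R}|S_N(\xi)|^{2s}\,d\xi\lesssim N^\varepsilon\,\frac{V_s(R)}R,\qquad Y(R)\lesssim RN^{4-d+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Fix the lower coefficients, and let $a=(a_{d-k+1},\dots,a_d)$ range over a cube $\mathcal Q\subset\R^k$. Choose an integrable $\Phi\geq\chi_{\mathcal Q}$ with $\widehat\Phi$ supported in $[-\frac14,\frac14]^k$. Expanding the power, we find for $\xi\in\Omega_R$ that
\[
\int_{\mathcal Q}|S_N(\xi)|^{2s}\,da\leq\sum_{\mm,\nn}\bigl|\widehat\Phi(\xi\,v(\mm,\nn))\bigr|\lesssim V_s(R).
\]
So the first quantity in the lemma has integral $O(V_s(R)/R)$ over $\mathcal Q$.

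Letting $R\to0$ in \eqref{e:V4} shows that $v=v(\mm,\nn)\neq0$ when $s=2$ and $\nn$ is not a permutation of $\mm$. The expression inside the absolute value in \eqref{e:Y} is $a\cdot v$ plus a constant. Hence \eqref{e:Y} holds on a subset of $\mathcal Q$ of measure $O(R/|v|)$. Summing over the dyadic ranges of $1\leq|v|\lesssim N^d$, and using \eqref{e:V4},
\[
\int_{\mathcal Q}Y(R)\,da\lesssim RN^{4-d}(\log N)^2.
\]

Divide each of the two quantities by $N^\varepsilon$ times the bound for its integral, and sum over dyadic $N$ and $R\leq N^{d-1}$. The sum is integrable over $\mathcal Q$, and so is finite almost everywhere. Countably many choices of $\mathcal Q$, $s$ and $\varepsilon$ suffice.
\end{proof}

From now on $P$ satisfies the conclusion of Lemma~\ref{l:generic}.

\subsection{An Estimate from Positivity}
Moments of $S_N$ do not suffice when $E$ and $F$ are small. There we use the fact that the differences $b_n-b_m$ are rarely close to one another.

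\begin{lemma}\label{l:two}
For dyadic $1\leq R\leq N^{d-1}$,
\[
\sum_{x\in F}\sum_{y\in E}\sum_{N\leq n<2N}\omega_R(y-x-b_n)\lesssim M\Bigl(N+\frac MR+N^\varepsilon(MN^{4-d})^{1/2}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Replacing $(E,F)$ by $(-F,-E)$ if necessary, assume $|E|\leq|F|$, so that $|E|\leq M$. The function $\omega_R$ is dominated by a sum of translates of $R^{-1}\chi_{[0,R)}$, with coefficients of total mass $O(1)$. Since we may translate $E$, it is enough to treat $R^{-1}\chi_{[0,R)}$ in place of $\omega_R$.

Put $w(x):=R^{-1}|E\cap[x,x+R)|$. The sum is then $(T_Nw,\chi_F)\leq|F|^{1/2}\|T_Nw\|_{\ell^2}$, and
\[
\|T_Nw\|_{\ell^2}^2=\sum_{m,n}c(b_n-b_m),\qquad c(t):=\sum_xw(x)w(x+t).
\]
Since $w\leq1$ and $\sum w=|E|$, we have $c(t)\leq|E|$. Also
\[
c(t)\leq R^{-1}\,\#\{(y,y')\in E^2:\ |y'-y-t|<R\}.
\]
So the maxima $c_j$ of $c$ on the cells $[jR,(j+1)R)$ satisfy $\sum_jc_j\leq3|E|^2/R$ and $\sum_jc_j^2\leq3|E|^3/R$.

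Let $r_j$ be the number of pairs $m\neq n$ with $b_n-b_m$ in the $j$th cell. If $(m,n)$ and $(m',n')$ are two different such pairs, then $(n,m')$ is not a permutation of $(m,n')$, and
\[
|P(n)+P(m')-P(m)-P(n')|\leq R+2\leq3R.
\]
Thus $\sum_jr_j(r_j-1)\leq Y(R)$. Use $r_j\leq1+\sqrt{r_j(r_j-1)}$ and Cauchy--Schwarz to get
\[
\|T_Nw\|_{\ell^2}^2\leq N|E|+\sum_jr_jc_j\lesssim|E|\Bigl(N+\frac{|E|}R+\Bigl(\frac{|E|\,Y(R)}R\Bigr)^{1/2}\Bigr).
\]
Now insert the bound for $Y(R)$ from Lemma~\ref{l:generic}.
\end{proof}

Since $d\geq3$, the case $R=1$ proves \eqref{e:small}.

\subsection{The High Pass Estimate}
Fix $|f|\leq\chi_E$, $|g|\leq\chi_F$ and a dyadic $R<N^{d-1}$. Define $U\geq0$ by
\[
|(T_N[\psi_R]f,g)|=(UN)^{1/2}M.
\]
We claim that there are constants $C_0\geq1$ and $\delta_0>0$ such that
\begin{equation}\label{e:goal}
U^{d-1/2}N^{1/2}\lesssim N^{-\delta_0}M\qquad\text{whenever } U\geq C_0 .
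\end{equation}
This says that $(UN)^{1/2}\lesssim N^{1/2}+N^{-\theta\delta_0}B(M)$ in all cases. Summing over the $O(\log N)$ values of $R$ then gives \eqref{e:high}, with $\delta=\theta\delta_0/2$.

By Fourier inversion,
\[
(T_N[\psi_R]f,g)=\int_{-1/2}^{1/2}\widehat{\psi_R}(\xi)\,\overline{S_N(\xi)}\,\widehat f(-\xi)\widehat g(\xi)\,d\xi .
\]
The function $\widehat f(-\xi)\widehat g(\xi)$ has $L^1$ norm at most $M$ and $L^\infty$ norm at most $M^2$. It follows that
\begin{equation}\label{e:sup}
UN\lesssim\sup_{\Omega_R}|S_N|^2\leq N^2.
\end{equation}
By H\"older's inequality and Lemma~\ref{l:generic}, we also have
\begin{equation}\label{e:moment}
(UN)^s\lesssim M\int_{\Omega_R}|S_N|^{2s}\lesssim N^\varepsilon M\,\frac{V_s(R)}R .
\end{equation}
Let $s_0:=\min\{k,d-1\}$. Then \eqref{e:moment} and \eqref{e:V1} give
\begin{equation}\label{e:b}
U^{s_0}\lesssim N^\varepsilon M\,(R^{-1}+N^{s_0-d}).
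\end{equation}

Next, $|\psi_R(t-P(n))|\lesssim\omega_R(t-b_n)$, so Lemma~\ref{l:two} applies to $T_N[\psi_R]$. If $U\geq C_0$ with $C_0$ large, the term $N$ in that lemma can be absorbed. Hence at least one of the following holds:
\begin{align}
UN&\lesssim M/R,\label{e:a1}\\
U^2N^{d-2}&\lesssim N^\varepsilon M.\label{e:a2}
\end{align}

We will use the following criterion. The estimate \eqref{e:goal} follows from any bound
\begin{equation}\label{e:crit}
U^\alpha N^\beta\lesssim N^\varepsilon M,\qquad\text{with }\beta>\tfrac12\text{ and }\alpha+\beta>d.
\end{equation}
Indeed $1\leq U\lesssim N$. Checking the two ends of this range, we see that
\[
U^{d-1/2}N^{1/2}\lesssim N^{-\min\{\beta-1/2,\ \alpha+\beta-d\}}\,U^\alpha N^\beta .
\]
There are three cases.

\smallskip\textit{Case (i): $R\geq N^{d-s_0}$.}
For $\xi\in\Omega_R$ we have $N/4\leq|\xi|N^d\leq N^{d-1}$. So there is $2\leq j\leq d$ with $\lambda:=|\xi|N^{d-j}\in[N^{-3/2},N^{-1/2}]$. By \eqref{e:der}, $|\xi P^{(j)}|\simeq\lambda$ on $[N,2N]$. Van der Corput's $j$th derivative test \cite[Theorems 5.9, 5.11, 5.13]{T} gives, with $J=2^{j-1}$,
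\[
|S_N(\xi)|\lesssim N\lambda^{1/(2J-2)}+N^{1-2/J}\lambda^{-1/(2J-2)}\lesssim N^{1-\gamma}
\]
for some $\gamma=\gamma(d)>0$. Thus $U/N\lesssim N^{-2\gamma}$ by \eqref{e:sup}. Since $s_0\leq d-1$, the bound \eqref{e:b} yields
\[
U^{d-1/2}N^{1/2}=U^{s_0}N^{d-s_0}\,(U/N)^{d-1/2-s_0}\lesssim N^{\varepsilon-\gamma}M.
\]

\smallskip\textit{Case (ii): $R<N^{d-s_0}$ and $k=d$.}
Here $s_0=d-1$ and $R<N$. From \eqref{e:b}, and from \eqref{e:moment} with \eqref{e:V2},
\begin{equation}\label{e:bc}
U^{d-1}\lesssim N^\varepsilon M/R,\qquad U^D\lesssim N^\varepsilon MR^{d-1}.
\end{equation}
Suppose that \eqref{e:a1} holds. Take the geometric mean of \eqref{e:a1} and the two bounds \eqref{e:bc}, with the positive weights
\[
\frac12+\frac1{d^2},\qquad\frac12-\frac1d-\frac1{d^2},\qquad\frac1d .
\]
The powers of $R$ cancel. We obtain \eqref{e:crit} with $\beta=\frac12+\frac1{d^2}$ and $\alpha+\beta=d+\frac3{d^2}$.

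If \eqref{e:a2} holds instead, combine it with \eqref{e:bc} using the weights $\frac34$, $\frac{d-1}{4d}$, $\frac1{4d}$. Again $R$ cancels. We obtain \eqref{e:crit} with $\beta=\frac34(d-2)$ and $\alpha+\beta=d+\frac{d-3}8+\frac1{4d}$.

\smallskip\textit{Case (iii): $R<N^{d-s_0}$ and $k<d$.}
Here $s_0=k$, so \eqref{e:moment} and \eqref{e:V3} give $U^{2d}\lesssim N^\varepsilon M$. Each of \eqref{e:a1} and \eqref{e:a2} implies $UN\lesssim N^\varepsilon M$. Give these two bounds the weights $\frac12-\frac1{2d}$ and $\frac12+\frac1{2d}$, respectively. This is \eqref{e:crit} with $\beta=\frac12+\frac1{2d}$ and $\alpha+\beta=d+\frac1d$.

\smallskip
This proves \eqref{e:goal}, and with it Lemma~\ref{l:core}. \qed

\section{The Counting Estimates}\label{s:count}

We prove Lemma~\ref{l:count}.

\subsection{Preliminary Observations}
Two of the estimates come directly from Theorem~\ref{t:BDG}.

\begin{proof}[Proof of \eqref{e:V2}]
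There are $O(R^d)$ vectors in $\Z^d$ of norm at most $R$. By Cauchy--Schwarz, each of them equals $v(\mm,\nn)$ for at most $V_D(0)$ pairs. Theorem~\ref{t:BDG} for the moment curve gives $V_D(0)\lesssim N^{D+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of \eqref{e:V3}]
Here $k=2h$. Let $\Gamma(t)=(t^{d-h+1},\dots,t^d)$. The Wronskian of distinct monomials does not vanish for $t>0$, so $\Gamma$ is a nondegenerate curve in $\R^h$. If $|v(\mm,\nn)|\leq N^{d-2h}$, then
\[
\Bigl|\sum_i\bigl(\Gamma(n_i/N)-\Gamma(m_i/N)\bigr)\Bigr|\leq N^{-h}.
\]
By \eqref{e:k}, $2d\leq h(h+1)/2$, so Theorem~\ref{t:BDG} applies with $s=2d$.
\end{proof}

The other two estimates are elementary. Both use the following observation. Let $0\leq j<k$, let $t_1,\dots,t_j\in[N,2N]$, and define $Q$ by
\begin{equation}\label{e:Q}
Q'(t)=t^{d-1-j}(t-t_1)\cdots(t-t_j),\qquad Q(0)=0.
\end{equation}
Then $Q$ is a combination of $t^{d-j},\dots,t^d$ with coefficients $O(N^j)$. Consequently
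\begin{equation}\label{e:test}
\Bigl|\sum_i\bigl(Q(n_i)-Q(m_i)\bigr)\Bigr|\lesssim N^j\,|v(\mm,\nn)|.
\end{equation}
We will choose the roots so that the sum on the left has no cancellation.

\begin{proof}[Proof of \eqref{e:V4}]
Once three variables are fixed, the coordinate of $v$ of degree $d$ leaves $O(1+RN^{1-d})$ choices for the fourth. This proves the estimate when $R\geq N^{d-1}$.

Let $R<N^{d-1}$. We may assume $m_1\leq m_2$ and $n_1\leq n_2$, with $\mm\neq\nn$. If $n_1-m_1$ and $n_2-m_2$ were both nonnegative, or both nonpositive, we would have $|v|\geq N^{d-1}$. So, after possibly exchanging $\mm$ and $\nn$,
\[
n_1<m_1\leq m_2<n_2.
\]
Take $Q'(t)=t^{d-2}(t-m_2)$. Then $Q(n_2)-Q(m_2)>0$, and
\[
Q(n_1)-Q(m_1)=\int_{n_1}^{m_1}t^{d-2}(m_2-t)\,dt\geq\tfrac12N^{d-2}(m_1-n_1)(m_2-n_1).
\]
By \eqref{e:test}, the positive integers $m_1-n_1$ and $m_2-n_1$ have product $O(RN^{3-d})$. There are $O(RN^{3-d}\log N)$ choices for this pair, $N$ choices for $n_1$, and then $O(1)$ for $n_2$.
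\end{proof}

\subsection{The Core of the Counting Estimate}
We turn to \eqref{e:V1}, beginning with separated variables.

\begin{lemma}\label{l:sep}
Let $1\leq r\leq k$ and $1\leq\ell\leq N$. Let $I_1,\dots,I_r$ be subintervals of $[N,2N]$, listed from left to right, with gaps of length at least $\ell$. If $m_i,n_i\in I_i$ for $1\leq i\leq r$, then
\[
\max_i|n_i-m_i|\lesssim|v(\mm,\nn)|\,N^{1-d}\,(N^2/\ell)^{r-1}.
\]
\end{lemma}

\begin{proof}
Choose signs $\sigma_i=\pm1$ with $\sigma_i(n_i-m_i)\geq0$. Let $t_1,\dots,t_j$ be the midpoints of those gaps across which $\sigma_i$ changes. Then $j\leq r-1$. Define $Q$ by \eqref{e:Q}.

The sign of $\sigma_iQ'$ on $I_i$ is constant and does not depend on $i$. So the nonzero terms $Q(n_i)-Q(m_i)$ all have the same sign. Moreover $|Q'|\geq N^{d-1-j}(\ell/2)^j$ on every $I_i$. Now \eqref{e:test} gives
\[
\sum_i|n_i-m_i|\lesssim|v(\mm,\nn)|\,N^{1-d}(N^2/\ell)^j,
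\]
and the right side increases with $j$.
\end{proof}

\begin{lemma}\label{l:broad}
Let $1\leq s\leq k$. Let $I_1,\dots,I_s\subset[N,2N)$ be intervals of length $\ell\geq1$, separated by gaps of length at least $\ell$. The number of integer vectors $\mm,\nn\in I_1\times\dots\times I_s$ with $|v(\mm,\nn)|\leq R$ is
\[
\lesssim\frac\ell N\,\bigl(N^s+RN^{2s-d}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\mm$, in one of $O(\ell^s)$ ways, and choose $n_s,n_{s-1},\dots,n_1$ in this order. Suppose that two solutions $\nn,\nn'$ agree in the coordinates after the $r$th. Then
\[
\bigl|v\bigl((n_1,\dots,n_r),(n_1',\dots,n_r')\bigr)\bigr|\leq2R.
\]
By Lemma~\ref{l:sep}, there are therefore $O(\min\{\ell,1+\rho_r\})$ choices for $n_r$, where
\[
\rho_r:=RN^{1-d}(N^2/\ell)^{r-1}.
\]
If every $\rho_r$ is at most $1$, the total is $O(\ell^s)=O(\ell N^{s-1})$. Otherwise let $r$ be the least index with $\rho_r>1$. The total is then at most a constant times
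\[
\ell^s\cdot\rho_r\cdot\ell^{s-r}=RN^{2r-1-d}\,\ell^{2s-2r+1}\leq\ell\,RN^{2s-1-d}.\qedhere
\]
\end{proof}

The factor $\ell/N$ is exactly what is needed to sum over the position of a cluster of variables, at any scale $\ell$.

\begin{proof}[Proof of \eqref{e:V1}]
For an interval $I$ and $x\in\T^k$, put
\[
G_I(x):=\sum_{n\in I}e\Bigl(\sum_{d-k<j\leq d}x_jn^j\Bigr).
\]
Let $\mu$ be the product of Fej\'er kernels with Fourier coefficients $\prod_j(1-|v_j|/(2R))_+$. This is a probability measure on $\T^k$, and
\[
V_s(R)\leq2^k\int|G_{[N,2N)}|^{2s}\,d\mu.
\]

Let $K$ be a large power of two, and divide an interval $I$ into $K$ equal parts $I'$. At a given point $x$, call $I'$ significant if $|G_{I'}|\geq|G_I|/(2K)$. The remaining parts contribute at most $|G_I|/2$ in total. If at most $2s-2$ parts are significant, then $|G_I|\leq4s\max|G_{I'}|$. If not, there are $s$ significant parts, no two of them adjacent. In either case
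\begin{equation}\label{e:BG}
|G_I|^{2s}\leq(4s)^{2s}\sum_{I'}|G_{I'}|^{2s}+(2K)^{2s}\sum_{I_1,\dots,I_s}\ \prod_{i=1}^s|G_{I_i}|^2,
\end{equation}
where the last sum is over increasing $s$-tuples of nonadjacent parts of $I$.

For $0\leq j\leq j_0:=\lfloor\log_KN\rfloor$, partition $[N,2N)$ into intervals $I$ of length $NK^{-j}$, and let
\[
X_j:=\sum_I\int|G_I|^{2s}\,d\mu.
\]
For $j<j_0$ apply \eqref{e:BG}, with parts of length $\ell=NK^{-j-1}$. Altogether $O_K(N/\ell)$ tuples $(I_1,\dots,I_s)$ occur. For each, $\int\prod_i|G_{I_i}|^2\,d\mu$ is at most the count in Lemma~\ref{l:broad}, with $2R$ in place of $R$. Hence
\[
X_j\leq(4s)^{2s}X_{j+1}+O_K(N^s+RN^{2s-d}).
\]
Trivially $X_{j_0}\leq K^{2s}N$. Iterating,
\[
X_0\lesssim_K(4s)^{2sj_0}\,(N^s+RN^{2s-d}).
\]
If $K$ is large in terms of $s$ and $\varepsilon$, then $(4s)^{2sj_0}\leq N^\varepsilon$.
\end{proof}

\section{Sparse bounds}\label{s:sparse}

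In the interior of $\mathbf Z_d$ the High Pass term gains a power of $N$.

\begin{lemma}\label{l:gain}
For $(1/p,1/q)$ in the interior of $\mathbf Z_d$ there is $c>0$ such that
\[
\|H_N\|_{\ell^p\to\ell^{q'}}\lesssim N^{1-c-d(1/p+1/q-1)}.
\]
\end{lemma}

\begin{proof}
Let $0<\kappa<1$. Since $\min\{M,N^{1/2}\}\leq B(M)$, we have
\[
\min\{M,N^{1/2}\}\leq N^{(1-\kappa)/2}B(M)^\kappa,\qquad
\min\{N,N^{-\delta}B(M)\}\leq N^{1-\kappa-\kappa\delta}B(M)^\kappa.
\]
So \eqref{e:high} implies, for some $c=c(\kappa)>0$,
\[
|(H_Nf,g)|\lesssim N^{1-c-d\kappa\theta}M^{1+\kappa\theta},\qquad|f|\leq\chi_E,\quad|g|\leq\chi_F.
\]
This is the restricted weak type form of the lemma at $p=q$, where $2/p=1+\kappa\theta$. These values of $p$ fill the open interval $(2-1/d,2)$. Real interpolation between two of them gives the strong type.

Every other interior point of $\mathbf Z_d$ lies on an open segment joining one of these diagonal points to $(1,0)$ or $(0,1)$. At those two vertices the norm is $O(N)$. The Riesz--Thorin theorem completes the proof.
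\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\Z$. We have $Af\lesssim\sup_NN^{-1}T_Nf$, and the finitely many small $N$ contribute $O(\mathcal Mf)$.

For large $N$, let $\mathcal P_N$ be a partition of $\Z$ into intervals of a common length $\simeq N^d$, larger than $\max_{n<2N}|b_n|$. On $I\in\mathcal P_N$, Lemma~\ref{l:core} gives
\[
T_Nf=T_N(f\chi_{3I})\leq CN\mathcal Mf+|H_N(f\chi_{3I})|.
\]
Therefore, by Lemma~\ref{l:gain},
\[
(Af,g)\lesssim(\mathcal Mf,g)+\sum_NN^{-c}\sum_{I\in\mathcal P_N}|3I|\,\langle f\rangle_{3I,p}\langle g\rangle_{3I,q}.
\]
Each collection $\{3I:I\in\mathcal P_N\}$ is sparse, with $E_{3I}=I$, and the sum of $N^{-c}$ over dyadic $N$ converges. The classical bound $(\mathcal Mf,g)\lesssim\sup_{\mathcal I}\Lambda_{\mathcal I,1,1}(f,g)$, for which see \cite{LN}, handles the first term. This proves the sparse bound.

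For the converse, suppose that $\nu:=1/p+1/q-1>0$. Take $g=\chi_{\{0\}}$, and let $f$ be the indicator of $\{b_n:N\leq n<2N\}$. Then $(Af,g)\geq1/2$. An interval that contributes to the sparse form contains $0$ and has length $\gtrsim N^d$. A sparse collection has $O(1)$ intervals containing $0$ in each dyadic range of lengths. So the form is $O(N^{1/p-d\nu})$, and the sparse bound forces $d\nu\leq1/p$.

Taking $f=\chi_{\{0\}}$, and $g$ the indicator of $\{-b_n:N\leq n<2N\}$, forces $d\nu\leq1/q$. The inequalities $0\leq d\nu\leq\min\{1/p,1/q\}$ define $\mathbf Z_d$.
\end{proof}

\section{Complements}\label{s:comp}

\subsection{Generic Polynomials}
For $0<\lambda<1$ consider the fractional integral
\[
I_\lambda f(x):=\sum_{n\geq1}\frac{f(x+\lfloor P(n)\rfloor)}{n^\lambda}.
\]
Its range of boundedness is the one that \cite{SW,P} predicted for $d$th powers.

\begin{corollary}
For almost every $P$, all $0<\lambda<1$ and all $1\leq p,q\leq\infty$, the operator $I_\lambda$ maps $\ell^p$ to $\ell^{q'}$ if and only if
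\[
1-\lambda\leq d\Bigl(\frac1p+\frac1q-1\Bigr)\qquad\text{and}\qquad1-\lambda<\min\Bigl\{\frac1p,\frac1q\Bigr\}.
\]
\end{corollary}

\begin{proof}
For necessity, test $I_\lambda$ on long intervals, and test $I_\lambda$ and its adjoint on $\chi_{\{0\}}$.

For sufficiency, let $f\geq0$, so that $I_\lambda f\leq\sum_NN^{-\lambda}T_Nf$. If the first inequality is strict, Theorem~\ref{t:improving} makes this series converge in norm. If it is an equality, then $(1/p,1/q)$ is interior to $\mathbf Z_d$, and $\sum_NN^{-\lambda}H_N$ converges by Lemma~\ref{l:gain}. By \eqref{e:low}, the kernel of $\sum_NN^{-\lambda}L_N$ is $O((1+|x|)^{(1-\lambda)/d-1})$. The Hardy--Littlewood--Sobolev inequality applies to it.
\end{proof}

The endpoint estimate also gives an isoperimetric inequality. It is sharp both for a single point and for an interval of length $N^d$.

\begin{corollary}
For almost every $P$, every integer $N\geq1$ and every finite $E\subset\Z$,
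\[
|E+\{b_1,\dots,b_N\}|\gtrsim N\,|E|^{1-1/d}.
\]
\end{corollary}

\begin{proof}
If $F$ is the sumset, then $A_N\chi_F=1$ on $E$. With $p=2-1/d$, Theorem~\ref{t:improving} gives $|E|^{1/p'}\lesssim N^{-1/p}|F|^{1/p}$.
\end{proof}

\subsection{Other Polynomials}
All the results above hold for any $P$ that satisfies the conclusion of Lemma~\ref{l:generic}. An integer polynomial does not, since $|S_N|\simeq N$ within distance $cN^{-d}$ of $\xi=1$. We do not know how to verify that conclusion under a Diophantine condition on the coefficients. Two questions remain. Does \eqref{e:main} hold for every real polynomial of degree $d$? Can the number of generic coefficients be bounded independently of $d$, so as to cover, for instance, $(n+a)^d$ for almost every $a$?

\end{document}
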